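\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{maintheorem}[lemma]{Main Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Supp}{Supp}

\title{Ascent of module structures by induction on dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(R,\m)\to S$ be a flat local homomorphism of commutative Noetherian
local rings with $R/\m\cong S/\m S$ via the induced map. Frankild,
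Sather-Wagstaff and Wiegand proved that the action of $R$ on a finitely
generated module $M$ extends to $S$ if and only if $\Ext^i_R(S,M)$ is
finitely generated for $1\le i\le\dim_R(M)$, and that these modules then
vanish for all $i>0$. We give a short proof of their full theorem, using
Nakayama's lemma and induction on $\dim_R(M)$. It needs neither Koszul
complexes nor the Raynaud--Gruson--Jensen bound on the projective dimension
of flat modules.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\varphi\colon(R,\m)\to(S,\n)$ be a flat local homomorphism of
commutative Noetherian local rings for which $R/\m\to S/\m S$ is bijective,
and let $M$ be a finitely generated $R$-module. When does the action of $R$
on $M$ extend to an action of $S$? For $S=\widehat R$ this asks whether $M$
is complete, and work of Buchweitz and Flenner \cite{BF} and of Frankild and
Sather-Wagstaff \cite{FS} shows that the answer is yes exactly when
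$\Ext^i_R(\widehat R,M)=0$ for all $i>0$. Frankild, Sather-Wagstaff and
Wiegand \cite[Main Theorem 2.5]{FSW} extended this to every $\varphi$ as
above, and showed that it is enough for $\Ext^i_R(S,M)$ to be finitely
generated when $1\le i\le\dim_R(M)$. The purpose of this note is to give an
elementary proof of their theorem.

The hard part is to pass from finiteness of $\Ext$ to an $S$-module
structure. The proof in \cite{FSW} first shows that $\Ext^i_R(S,M)=0$ for
$i>\dim_R(M)$. For this it uses the theorem of Raynaud and Gruson \cite{RG}
and Jensen \cite{J} that a flat module over a Noetherian ring of dimension
$d$ has projective dimension at most $d$. It then compares the Koszul
complexes of $R$ and $S$ and applies a criterion for a morphism of complexes
to be a quasi-isomorphism. The simplest later treatment known to us is that
of Anderson and Sather-Wagstaff \cite{AS}, who also weaken the finiteness
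hypothesis. They show by a Koszul computation that the highest nonzero
module $E=\Ext^i_R(S,M)$ with $i>0$, if there is one, satisfies $E=\m E$.
They still need the Raynaud--Gruson--Jensen theorem to bound its degree
\cite[Lemma 2.4]{AS}, and they quote \cite{FSW} for the remaining
implications.

We work with $\Ext^1$ instead of the highest $\Ext$, so no bound is needed
in advance. For a suitable $x\in\m$, the finiteness hypothesis passes from
$M$ to $M/xM$. By induction $M/xM$ is an $S$-module, and this forces
$\Ext^1_R(S,M/xM)=0$. Two applications of Nakayama's lemma then make $M$ an
$S$-module. The vanishing of the higher $\Ext$ modules is a consequence of
this conclusion, rather than a step toward it.

Section 1 treats the conditions that do not require flatness. Section 2
contains the induction, and the complete statement appears there as Main
Theorem~\ref{main}. We use no result from the papers cited above. Besides
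Nakayama's lemma and the long exact sequence of $\Ext$, we need only the
basic facts on associated primes and flatness in \cite[\S\S6--7]{M}.

\section{Compatible module structures}

For the rest of the paper, $(R,\m)$ and $(S,\n)$ are commutative Noetherian
local rings and $\varphi\colon R\to S$ is a ring homomorphism such that
\[
\m S=\n\qquad\text{and}\qquad \varphi(R)+\n=S. \tag{$\dagger$}
\]
An $S$-module structure $(s,y)\mapsto s\circ y$ on an $R$-module $M$ is
\emph{compatible} if $\varphi(r)\circ y=ry$ for all $r\in R$ and $y\in M$.
We consider the natural $R$-linear maps
\[
\iota_M\colon M\to S\otimes_RM,\quad y\mapsto1\otimes y,
\qquad\quad
\varepsilon_M\colon\Hom_R(S,M)\to M,\quad \psi\mapsto\psi(1).
\]
Let $C$ be the $R$-module $S/\varphi(R)$; this module is also used in
\cite[Lemma 4.1]{AS}. Condition $(\dagger)$ gives $C=\m C$, and the exact
sequence $R\to S\to C\to0$ gives
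\[
\Coker(\iota_M)\cong C\otimes_RM,\qquad
\Ker(\varepsilon_M)\cong\Hom_R(C,M).
\]

\begin{lemma}\label{inj}
The map $\varepsilon_M$ is injective for each finitely generated $R$-module
$M$.
\end{lemma}

\begin{proof}
The image $W$ of a homomorphism $C\to M$ is finitely generated and satisfies
$W=\m W$. By Nakayama's lemma, $W=0$.
\end{proof}

The next result is the part of \cite[Theorem 1.8]{FSW} that holds without
flatness.

\begin{theorem}\label{basic}
For a finitely generated $R$-module $M$, the following are equivalent:
\begin{enumerate}
\item $M$ admits a compatible $S$-module structure;
\item $\iota_M$ is bijective;
\item $\varepsilon_M$ is bijective.
\end{enumerate}
\end{theorem}

\begin{proof}
Both $S\otimes_RM$ and $\Hom_R(S,M)$ carry compatible $S$-module structures,
so each of (2) and (3) implies (1).

Assume (1). For $y\in M$, the $R$-linear map $s\mapsto s\circ y$ sends $1$
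to $y$. Thus $\varepsilon_M$ is surjective, and Lemma~\ref{inj} gives (3).
Next, the $S$-linear map $\mu\colon S\otimes_RM\to M$ with
$\mu(s\otimes y)=s\circ y$ satisfies $\mu\iota_M=1_M$. Its kernel $K$ is
therefore $R$-isomorphic to $\Coker(\iota_M)\cong C\otimes_RM$, whence
$K=\m K=\n K$. Being an $S$-submodule of $S\otimes_RM$, the module $K$ is
finitely generated over $S$. So $K=0$ by Nakayama's lemma, and (2) follows.
\end{proof}

\section{Finiteness and vanishing of Ext}

We begin with the easy direction. The embedding and the change of rings in
the following proof are familiar; see the proofs of \cite[(1.9), (2.5)]{FSW}.

\begin{lemma}\label{van}
Assume that $\varphi$ is flat. Let $M$ be a finitely generated $R$-module
such that $S\otimes_RM$ is also finitely generated over $R$. Then $M$ admits
a compatible $S$-module structure, and $\Ext^i_R(S,M)=0$ for all $i>0$. In
particular, both conclusions hold when $M$ has finite length.
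\end{lemma}

\begin{proof}
We may assume $M\ne0$. Put $I=\Ann_R(M)$, $A=R/I$ and $B=S/IS$. Generators
$y_1,\dots,y_n$ of $M$ give an embedding $A\to M^n$ with
$1\mapsto(y_1,\dots,y_n)$. By flatness, $B$ embeds in $(S\otimes_RM)^n$, so
$B$ is finitely generated over $R$. Now $(\dagger)$ and Nakayama's lemma
show that $A\to B$ is surjective. It is injective because a flat local
homomorphism is faithfully flat. Hence $S$ acts compatibly on $M$ through
$S\to B\cong A$.

Let $P$ be a free resolution of $S$ over $R$. As $\Tor^R_i(S,A)=0$ for
$i>0$, the complex $P/IP$ is a free resolution of $B$ over $A$. Since
$\Hom_R(P,M)=\Hom_A(P/IP,M)$, we obtain
\[
\Ext^i_R(S,M)\cong\Ext^i_A(B,M)\cong\Ext^i_A(A,M)=0\qquad(i>0).
\]

Finally, $S\otimes_R(R/\m)\cong R/\m$ by $(\dagger)$. By induction on the
length, $S\otimes_RM$ has finite length over $R$ whenever $M$ does.
\end{proof}

We can now prove the theorem of Frankild, Sather-Wagstaff and Wiegand. The
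element $x$ in the proof is a filter-regular element, a standard substitute
for a nonzerodivisor.

\begin{maintheorem}[{\cite[(2.5)]{FSW}}]\label{main}
Suppose that $\varphi\colon R\to S$ satisfies $(\dagger)$. For a finitely
generated $R$-module $M$, consider these conditions:
\begin{enumerate}
\item $M$ admits a compatible $S$-module structure;
\item $\iota_M\colon M\to S\otimes_RM$ is bijective;
\item $\varepsilon_M\colon\Hom_R(S,M)\to M$ is bijective;
\item $S\otimes_RM$ is finitely generated over $R$;
\item $\Ext^i_R(S,M)$ is finitely generated over $R$ for
$1\le i\le\dim_R(M)$;
\item $\Ext^i_R(S,M)=0$ for every $i>0$.
\end{enumerate}
The first three are equivalent. When $\varphi$ is flat, all six are
equivalent.
\end{maintheorem}

\begin{proof}
The first assertion is Theorem~\ref{basic}. Let $\varphi$ be flat. The
implications (2)$\implies$(4) and (6)$\implies$(5) are trivial, and
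Lemma~\ref{van} shows that (4) implies both (1) and (6). Thus (1)--(4) are
equivalent and imply (6), for every finitely generated $R$-module. It
remains to prove (5)$\implies$(3), which we do by induction on
$d=\dim_R(M)$. Write $E^i(-)=\Ext^i_R(S,-)$.

If $M$ has finite length, Lemma~\ref{van} gives (1), and hence (3). Suppose
then that $d\ge1$. By prime avoidance, choose $x\in\m$ outside every
associated prime of $M$ other than $\m$. Put $L=(0:_Mx)$ and $N=M/xM$. An
associated prime of $L$ belongs to $\Ass_R(M)$ and contains $x$, so it is
$\m$. Hence $L$ has finite length. The minimal primes of $\Supp_R(M)$ are
associated to $M$, and they differ from $\m$ because $d\ge1$. So $x$ lies in
none of them, and $\dim_R(N)<d$.

By Lemma~\ref{van}, $E^i(L)=0$ for all $i\ge1$. The sequence
$0\to L\to M\xrightarrow{x}xM\to0$ therefore induces isomorphisms
$E^i(M)\cong E^i(xM)$ for $i\ge1$. With these identifications, the long
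exact sequence of $0\to xM\to M\to N\to0$ becomes
\begin{multline*}
\Hom_R(S,M)\to\Hom_R(S,N)\to E^1(M)\xrightarrow{\ x\ }E^1(M)\\
\to E^1(N)\to E^2(M)\xrightarrow{\ x\ }E^2(M)\to E^2(N)\to\cdots.
\tag{$*$}
\end{multline*}
For $1\le i\le d-1$, the outer terms of the exact segment
$E^i(M)\to E^i(N)\to E^{i+1}(M)$ are finitely generated, hence so is
$E^i(N)$. Thus $N$ satisfies (5). By induction it satisfies (3), and
therefore also (6). In particular, $\varepsilon_N$ is surjective and
$E^1(N)=0$.

Now $(*)$ shows that $E^1(M)=xE^1(M)$. This module is finitely generated,
since $d\ge1$, so it is zero by Nakayama's lemma. Using $(*)$ again, we see
that $\Hom_R(S,M)\to\Hom_R(S,N)$ is surjective. Its composite with
$\varepsilon_N$ is then surjective too, and this composite is
$\varepsilon_M$ followed by the projection $M\to M/xM$. Consequently
\[
M=\im(\varepsilon_M)+xM.
\]
By Nakayama's lemma $\varepsilon_M$ is surjective, and by Lemma~\ref{inj} it
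is injective. This proves (3).
\end{proof}

As in \cite{FSW}, the completeness criterion of \cite{FS} for local rings is
a special case.

\begin{corollary}
Let $\fa$ be a proper ideal of $R$, with $\fa$-adic completion
$\widehat R^{\fa}$. A finitely generated $R$-module $M$ is $\fa$-adically
complete if and only if $\Ext^i_R(\widehat R^{\fa},M)$ is finitely generated
over $R$ for $1\le i\le\dim_R(M)$. In that case these modules vanish for all
$i>0$.
\end{corollary}

\begin{proof}
The map $R\to\widehat R^{\fa}$ is flat and satisfies $(\dagger)$, and
$\iota_M$ is the completion map of $M$. Apply Main Theorem~\ref{main}.
\end{proof}

\begin{remark}
The same induction allows ``over $R$'' in condition (5) to be weakened to
``over $S$''. Indeed, the first variable makes each $E^i(-)$ a functor to
$S$-modules, the sequence $(*)$ is $S$-linear, and $x$ acts on $E^1(M)$ as
$\varphi(x)\in\n$. Since $S$ is Noetherian and local, both the passage of
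finiteness to $E^i(N)$ and the deduction that $E^1(M)=0$ are valid over $S$.
Nothing else in the proof changes. This form of the theorem is due to
Christensen and Sather-Wagstaff \cite{CS} when $R$ is Gorenstein, and to
Anderson and Sather-Wagstaff \cite{AS} in general. The latter authors prove
more: it suffices that each $E=\Ext^i_R(S,M)$ with $1\le i\le\dim_R(M)$
satisfy $E=0$ or $E\ne\m E$. We do not reprove that refinement.
\end{remark}

\begin{thebibliography}{FSW}

\bibitem[AS]{AS} B.~J. Anderson and S.~Sather-Wagstaff,
\emph{NAK for Ext and ascent of module structures},
Proc. Amer. Math. Soc. \textbf{142} (2014), 1165--1174; arXiv:1201.3039.

\bibitem[BF]{BF} R.-O. Buchweitz and H.~Flenner,
\emph{Power series rings and projectivity},
Manuscripta Math. \textbf{119} (2006), 107--114.

\bibitem[CS]{CS} L.~W. Christensen and S.~Sather-Wagstaff,
\emph{Transfer of Gorenstein dimensions along ring homomorphisms},
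J. Pure Appl. Algebra \textbf{214} (2010), 982--989; arXiv:0807.0706.

\bibitem[FS]{FS} A.~J. Frankild and S.~Sather-Wagstaff,
\emph{Detecting completeness from Ext-vanishing},
Proc. Amer. Math. Soc. \textbf{136} (2008), 2303--2312.

\bibitem[FSW]{FSW} A.~J. Frankild, S.~Sather-Wagstaff and R.~Wiegand,
\emph{Ascent of module structures, vanishing of Ext, and extended modules},
Michigan Math. J. \textbf{57} (2008), 321--337; arXiv:0707.4197.

\bibitem[J]{J} C.~U. Jensen,
\emph{On the vanishing of $\varprojlim^{(i)}$},
J. Algebra \textbf{15} (1970), 151--166.

\bibitem[M]{M} H.~Matsumura,
\emph{Commutative Ring Theory},
Cambridge University Press, 1986.

\bibitem[RG]{RG} M.~Raynaud and L.~Gruson,
\emph{Crit\`eres de platitude et de projectivit\'e},
Invent. Math. \textbf{13} (1971), 1--89.

\end{thebibliography}

\end{document}
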